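# The optimal convergence rate of cubature on Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast cubature on Wiener space can converge in the number $N$ of paths. We construct one sequence of deterministic rules with positive weights whose error is at most $N^{-c\log\log N}$ for all equations with additive noise and Gevrey data. The bound is independent of the state dimension, which may be infinite. It extends to multiplicative noise when the Jacobian of the flow has stretched-exponential tails, and to a class of SPDEs. The rate is optimal up to the value of $c$. If either the Gevrey condition or the tail condition is dropped, no equation-independent rule, deterministic or random, improves on the Monte Carlo exponent $1/2$.

## 1. Introduction

Let $B$ be a $d$-dimensional Brownian motion and put $B^0_t=t$. In a real Banach space $E$ consider
$$dX_t=\sum_{j=0}^d V_j(t,X_t)\circ dB^j_t,\qquad X_0=x_0,\qquad 0\le t\le 1. \tag{1.1}$$
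For a payoff $f$ and a driving path $\omega$, write $F(\omega)=f(X_1(\omega))$. An *$N$-path rule* approximates $\mathbb EF(B)$ by
$$QF=\sum_{i=1}^N\lambda_iF(\omega_i),$$
where the paths and weights depend on neither the equation nor the payoff. Cubature trees, and Monte Carlo, quasi-Monte Carlo (QMC) and sparse grid rules for the driving path, all have this form. We ask how small the error can be.

### 1.1 Previous results

* The method of Kusuoka [Ku] and Lyons–Victoir [LV] has error $O(n^{-k})$ after $n$ steps of degree $2k+1$. It was extended to SPDEs by Bayer–Teichmann [BT2] and Dörsek–Teichmann–Velušček [DTV]. Since $N$ is exponential in $n$, this gives only $O((\log N)^{-k})$.
* The motivation given in [DTV] is to beat the cost $\varepsilon^{-2}$ of multilevel Monte Carlo [Gi]. The authors note that cost about $\varepsilon^{-1-1/k}$ would follow if QMC on the cubature tree converged at its optimal rate. They do not prove this.
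* Recombination in state space [LL, NS, MN] makes the support polynomial in $n$. The resulting rule depends on the equation, and the exponent grows with $\dim E$.
* Formulas of higher degree are constructed in [FHLL, KCF]. Koepernik, Coxon and Foster [KCF] reach degree 19, prove asymptotic correctness, and observe errors far below those of Monte Carlo.
* Bounds of fixed algebraic order are known for QMC and sparse grids [OPH, ADF]. For constant diffusion, Ouyang, Dick and Ye [ODY] obtain bounds for randomly shifted lattice rules that are uniform in the time discretisation and the dimension.
* Lower bounds are known for Lipschitz path functionals [CDMR], for finite smoothness [MRY], and for coefficients with unbounded derivatives [MY].

To my knowledge, no rule was known to converge faster than every power of $N$ on a dimension-free class of nonlinear equations. The optimal rate for analytic data was also unknown.

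### 1.2 Results

For $K,\sigma\ge1$, let $\mathcal G(K,\sigma)$ be the class of problems $(E,V,f,x_0)$ with smooth $V_j:\mathbb R\times E\to E$ and $f:E\to\mathbb R$ such that $|x_0|\le K$ and, for all $p,q\ge0$,
$$\|\partial_t^pD^qV_j(t,x)\|\le K^{1+p+q}(p!\,q!)^\sigma(1+|x|)^{p+\mathbf 1_{\{j=q=0\}}},\qquad \|D^qf(x)\|\le K^{1+q}q!^\sigma e^{K|x|}.$$
The data are thus Gevrey of order $\sigma$, and analytic if $\sigma=1$. The drift may grow linearly and the payoff exponentially. There is no ellipticity assumption and no restriction on $E$. The noise is *additive* if $V_1,\dots,V_d$ do not depend on $x$.

Let $J_{s,t}$ solve the linearisation of (1.1) along $X$, with $J_{s,s}=\mathrm{Id}$. Put $\Lambda=\sup_{s\le t}\|J_{s,t}\|$.

**Theorem A.** *Let $c_d=1/(9\log(d+2))$. There are deterministic $N$-path rules $Q_N$, depending only on $d$, with piecewise linear paths and nonnegative weights of sum one, such that the following holds. For all $K,\sigma\ge 1$, all $N\ge N_0(d,K,\sigma)$ and all problems in $\mathcal G(K,\sigma)$,*
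$$|\mathbb EF-Q_NF|\le N^{-c_d\log\log N}+3\sup_{|x|\le\log N}|f(x)|\cdot\mathbb P\big(\Lambda>e^{(\log\log N)^{5/4}}\big).$$

**Corollary B.** *For $N\ge N_1(d,K,\sigma)$, the error of $Q_N$ is at most $2N^{-c_d\log\log N}$ in each of the following cases.*

(a) *The problem is in $\mathcal G(K,\sigma)$, and either the noise is additive or $\mathbb P(\Lambda>u)\le K\exp(-u^{1/K})$ for all $u>0$.*

(b) *$X$ is the mild solution of $dX=(AX+\mathcal N(X))\,dt+\sum_{j\ge1}g_j\,dB^j$ in a Hilbert space $H$, where $A$ generates a $C_0$-semigroup with $\|e^{tA}\|\le K$ on $[0,1]$, and $f$ is as above. Let $H_*$ be the space with norm $\|x\|_*=\sup_l|A^lx|/(K^ll!^\sigma)$. We assume $\|x_0\|_*,\|g_j\|_*,\|\mathcal N(0)\|_*\le K$, and that $\mathcal N:H\to H_*$ satisfies $\|D^q\mathcal N\|\le K^{q+1}q!^\sigma$ for $q\ge1$.*

*Moreover, for additive-noise problems in $\mathcal G(K,\sigma)$, a deterministic algorithm with precomputed universal coefficients reaches accuracy $\varepsilon$ using*
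$$\varepsilon^{-O(1/\log\log(1/\varepsilon))}$$
*evaluations of $V_j$ and $f$ and exact vector operations.*

In the next theorem the paths and weights may be random, the weights may have either sign, and "error" means root mean square error.

**Theorem C.** *There are absolute constants $K,C$ such that, for large $N$, every $N$-path rule has*

(a) *error at least $N^{-C\log\log N}$ on some additive-noise problem in $\mathcal G(K,1)$ with $\dim E=O(\log N)$;*

(b) *if $d\ge2$, error at least $N^{-1/2}\exp(-C(\log N)^{2/3})$ on some autonomous problem in $\mathcal G(K,1)$ with $E=\mathbb R^3$ and bounded data;*

(c) *for each integer $s\ge1$, error at least $c_sN^{-1/2}(\log N)^{-s(s+2)}$ on some scalar problem $dX=\phi(t)\,dB^1$ in which $\phi$, $f$ and their first $s$ derivatives are bounded by one.*

For large $K$ and every $\sigma\ge1$, the optimal worst-case error for additive noise is therefore
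$$N^{-\Theta(\log\log N)}.$$
On the whole class $\mathcal G(K,\sigma)$ with $d\ge2$, the optimal randomised error is $N^{-1/2+o(1)}$, and Monte Carlo attains it. Parts (b) and (c) also show that the QMC proviso in [DTV] fails in the worst case.

**Scope.** The results are asymptotic, and the proof gives an enormous $N_0$. As in [LV], the rules come from Tchakaloff's theorem; I do not bound the one-time cost of finding them. Corollary B(b) needs a smoothing nonlinearity, so it does not cover Nemytskii operators combined with a differential operator $A$.

**Method.** We show that $F$ is within $m^{-m/8}$ of a universal function space of dimension at most $(d+2)^m$. A time grid fine enough for this accuracy has too many steps for such a dimension count. A parametrix expansion rewrites the fine scheme as a short combination of schemes with only $o(m)$ steps each. On a small cell of path space, each of these is close to a polynomial of degree $m$ in the signatures.

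Several ingredients are borrowed. Greedy partitions come from [CLL], the local error argument from [Da], and moment matching on cells from [LL]. Polynomial approximation through holomorphy follows [CDS], and adapted norms are standard in shadowing theory. The expansion is a discrete form of Levi's parametrix; compare [AB] and the Richardson iteration in [AKM].

## 2. The rules

In Sections 2–5, constants $c,C>0$ depend only on $(d,K,\sigma)$. All estimates hold for $m\ge m_0(d,K,\sigma)$, uniformly over $\mathcal G(K,\sigma)$.

### 2.1 Facts used

Let $\alpha=2/5$. Let $\Omega$ be the space of geometric $\alpha$-Hölder rough paths on $[0,1]$ over $\mathbb R^d$, in which piecewise linear paths are dense. Put $\omega^0_t=t$. For a word $w$ in the letters $0,\dots,d$, let $|w|$ be its length, $|w|_0$ its number of zeros, and $S^w_{s,t}$ the corresponding iterated integral. We use the following standard facts [FH, FV].

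**(R1)** The $S^w_{s,t}$ are continuous on $\Omega$ and satisfy the Chen and shuffle identities. With $[\omega]=C_d(1+\|\omega\|)\ge1$, where $\|\omega\|$ is the homogeneous rough path norm,
$$|S^w_{s,t}|\le([\omega]\,|t-s|^\alpha)^{|w|}\quad\text{for all }w.$$
Every truncated signature is that of a piecewise linear path in $\mathbb R^{1+d}$.

**(R2)** Stratonovich Brownian motion lies in $\Omega$ almost surely, and $\mathbb P([B]\ge R)\le Ce^{-cR^2}$.

**(R3)** Let smooth vector fields on a Banach space be bounded, with all their derivatives, on bounded sets. The equation they define has a unique solution until it leaves every bounded set. On compact intervals of existence, its increments differ from their second-order Taylor expansion by $O(|t-s|^{3\alpha})$. For piecewise linear $\omega$ this is the ODE solution. For Brownian motion and a Hilbert state space it is the Stratonovich solution. In a general Banach space we take it as the definition of (1.1).

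We also use the Richter–Tchakaloff theorem [Ri, BT1]. Let $\mathcal V$ be a finite-dimensional space of bounded measurable functions on a probability space, containing the constants. Then some probability measure with at most $\dim\mathcal V$ atoms has the same integrals on $\mathcal V$.

### 2.2 Good paths

Given a large integer $m$, set
$$a=\lfloor(\log m)^{1/3}\rfloor,\quad n=m^a,\quad\kappa=a^2,\quad k=(d+2)^\kappa,\quad r=\lceil14m/k\rceil,$$
$$\eta=m^{-2/5},\quad\rho=m^{3/5},\quad\delta=m^{-k/6},\quad\ell=\lfloor m^{19/20}\rfloor,\quad\ell'=\ell+2r.$$
For every fixed $C$ and large $m$,
$$m^C\le n,\qquad n^C\le m^\kappa,\qquad\kappa\le k\le m^{1/C},\qquad\ell'(d+1)^\kappa\kappa\log m=o(m). \tag{2.1}$$
The last relation holds because $\log m=O(\kappa^{3/2})$, while $(d+1)^\kappa/k$ decays exponentially in $\kappa$.

The *grid* consists of the points $t_i=i/n$. A grid interval is *small* if
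$$|S^w_{s,t}|<\eta^{|w|+|w|_0}$$
for all grid points $s<t$ in it and all $1\le|w|\le k$. A path is *good* if $[\omega]<m$ and $[0,1]$ splits into at most $\ell$ small intervals. The good paths form an open set $\Omega_m$.

**Lemma 1.** $\mathbb P(B\notin\Omega_m)\le\exp(-cm^{11/10})$.

*Proof.* By (R2) we may discard the event $[B]\ge m$. Off this event, every single grid step in $[0,1]$ is small, by (R1) and (2.1).

Extend $B$ and the grid to $[0,\infty)$. Put $\tau_0=0$, and let $\tau_{i+1}$ be the first grid point for which $[\tau_i,\tau_{i+1}]$ is not small. The increments of this sequence are independent and identically distributed. Let $q=\lfloor\ell/2\rfloor$. If $\tau_q\ge1$, cutting $[0,1]$ at the points $\tau_i$ and $\tau_i-1/n$ shows that $B$ is good.

If $\tau_q<1$, then at least $q/2$ of the first $q$ increments are at most $u=2/q$. Brownian scaling from $[0,1]$ to $[0,u]$ multiplies $S^w$ by $u^{(|w|+|w|_0)/2}$. Hence
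$$\mathbb P(\tau_1\le u)\le\mathbb P([B]\ge\eta/\sqrt u)\le Ce^{-c\eta^2q}.$$
Since $\eta^2q\to\infty$, we get $\mathbb P(\tau_q<1)\le2^q(Ce^{-c\eta^2q})^{q/2}\le\exp(-cm^{11/10})$. ∎

For each good path, let $\pi_0(\omega)$ be the first partition into at most $\ell$ small intervals, in some fixed ordering of partitions. Its intervals are the *blocks*. A grid interval is *admissible* if it lies in a block, and a grid partition is *admissible* if it refines $\pi_0(\omega)$.

Put $z^w_{s,t}=\rho^{|w|_0}S^w_{s,t}$. This is the signature of $(\rho t,\omega_t)$. For good paths,
$$|z^w_{s,t}|\le(m^2|t-s|^\alpha)^{|w|}\ \text{ for all }w,\qquad|z^w_I|\le m^{-|w|/5}\ \text{ for admissible }I\text{ and }|w|\le k. \tag{2.2}$$

### 2.3 Definition of $Q_N$

Let $m=\lfloor\log N/\log(d+2)\rfloor$. Take a grid partition $\pi_0$ and a refinement $\pi$ with at most $\ell'$ intervals. Divide the good paths with $\pi_0(\omega)=\pi_0$ into *$(\pi_0,\pi)$-cells*, according to the values of
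$$\lfloor m^\kappa z^w_I\rfloor,\qquad1\le|w|\le\kappa,\quad I\text{ an interval of }\pi_0\text{ or of }\pi.$$
Let $\mathcal V$ be the space of functions on $\Omega_m$ spanned by
$$\mathbf 1_{\mathcal C}\prod_{I\in\pi}z_I^{w_I},\qquad\sum_{I\in\pi}|w_I|\le m, \tag{2.3}$$
over all such pairs $(\pi_0,\pi)$ and all their cells $\mathcal C$. Empty words are allowed. These functions are bounded and Borel, and $1\in\mathcal V$.

There are at most $(n+1)^{2\ell'}$ pairs. Each has at most $(3m^\kappa)^{2\ell'(d+1)^{\kappa+1}}$ cells and at most $\binom{m+\ell'}{\ell'}(d+1)^m$ choices of words. By (2.1),
$$\dim\mathcal V\le e^{o(m)}(d+1)^m\le(d+2)^m\le N.$$

Let $\nu$ be the law of $B$ conditioned on $\Omega_m$. Choose a probability measure $\sum_{i\le N}\lambda_i\delta_{\hat\omega_i}$ on $\Omega_m$ that agrees with $\nu$ on $\mathcal V$. Since $\Omega_m$ is open, there are good piecewise linear paths $\omega_i$ with
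$$|z^w_I(\omega_i)-z^w_I(\hat\omega_i)|\le m^{-m^2}\quad\text{for all single grid steps }I\text{ and }|w|\le m. \tag{2.4}$$
Define $Q_NF=\sum_i\lambda_iF(\omega_i)$. The construction depends only on $d$ and $N$.

## 3. Local approximation

**Lemma 2.** *Let $W_0,\dots,W_d$ be vector fields with $\|D^qW_j\|\le C^{q+1}q!^\sigma$ on the unit ball about a point $y_0$ of a Banach space. Viewing them as differential operators, put*
$$W_w=W_{w_1}\cdots W_{w_l}\,\mathrm{id},\qquad P^L_z(y)=y+\sum_{1\le|w|\le L}z^wW_w(y).$$
*There are numbers $b_l=C_1^l\,l!^{\sigma+1}$ and $M_L=(C_2L)^{C_2}$ with the following properties.*

(a) *$\|D^qW_w\|\le b_qb_{|w|}$ on the ball, for $w$ nonempty.*

(b) *Let $z,z'$ be signatures with $|z^w|,|z'^w|\le\theta^{|w|}$ for $|w|\le L$, where $M_L\theta\le1/4$. Then $P^L_z-\mathrm{id}$ and its derivative are bounded by $M_L\theta$ on the ball. For $|y-y_0|\le1/2$,*
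$$|P^L_{z'}(P^L_z(y))-P^L_{z\otimes z'}(y)|\le(M_L\theta)^{L+1}.$$

*Proof.* Let $l=|w|$. By the product rule, $D^qW_w$ is a sum of at most $(l-1)!\,l^q\le(l+q)!$ terms. Each is a contraction of $l$ derivatives of the fields, of total order $l+q-1$. Since $(l+q)!\le2^{l+q}l!\,q!$, this gives (a). The first claim of (b) follows by summing a geometric series.

For the last claim, put $z(\tau)^w=\tau^{|w|}z^w$. Let $h(\tau)$ be the difference to be estimated, with $z(\tau),z'(\tau)$ in place of $z,z'$. By (R1), the truncations of $z,z'$ are signatures of piecewise linear paths $\gamma,\gamma'$. The flow driven by $\tau\gamma$ equals $P^L_{z(\tau)}+O(\tau^{L+1})$, uniformly near $y$, and likewise for $\gamma'$ and for the concatenation. Flows compose under concatenation, so $h(\tau)=O(\tau^{L+1})$.

It remains to bound $h^{(L+1)}$ on $[0,1]$. Write $M$ for changing quantities of the form $(CL)^C$, and put $u(\tau)=P^L_{z(\tau)}(y)$. The $i$th derivative of $z(\tau)^w$ vanishes if $i>|w|$ and is otherwise at most $L^i\theta^{|w|}$. Thus $|u^{(i)}|\le(M\theta)^i$ for $i\ge1$. Faà di Bruno's formula, which has at most $i^i$ terms, gives
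$$|\partial_\tau^iW_w(u(\tau))|\le b_{|w|}(M\theta)^i,\qquad0\le i\le L+1.$$
Up to a polynomial in $\tau$ of degree at most $L$, the function $h$ equals $\sum_wz'(\tau)^wW_w(u(\tau))$. Leibniz's rule now gives $|h^{(L+1)}|\le(M\theta)^{L+1}$. ∎

We apply this to (1.1) together with its linearisation. On $\mathbb R\times E\times E$, with the maximum norm and coordinates $(\rho t,x,v)$, put
$$W_0=(1,\rho^{-1}V_0,\rho^{-1}DV_0\,v),\qquad W_j=(0,V_j,DV_j\,v)\quad(j\ge1).$$
This system is driven by $(\rho t,\omega_t)$. On $\{|x|\le\rho+1,\ |v|\le2\}$ the fields satisfy the hypothesis of Lemma 2 with a constant independent of $m$, because every factor $1+|x|$ comes with a factor $\rho^{-1}$.

Let $\mathcal L_0=\rho^{-1}(\partial_t+V_0\cdot D)$, let $\mathcal L_j=V_j\cdot D$ for $j\ge1$, and put $G_w=\mathcal L_{w_1}\cdots\mathcal L_{w_l}\mathrm{id}_E$. The last two components of $W_w$ are $G_w$ and $DG_w\,v$. In particular,
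$$\|D^qG_w(t,x)\|\le b_qb_{|w|}\qquad(|x|\le\rho). \tag{3.1}$$

For an admissible interval $I=[s,t]$, let $\deg I=m$ if $I$ is a single step, and $\deg I=k$ otherwise. For an array $y=(y_I^w)$ define
$$\Psi_I[y](x)=x+\sum_{1\le|w|\le\deg I}y^w_I\,G_w(s,x),\qquad\Psi_I=\Psi_I[z(\omega)].$$
For an admissible partition $\pi$, let $F_\pi[y]$ be the value of $f$ after the maps $\Psi_I[y]$, $I\in\pi$, are applied successively to $x_0$. From (2.1) and (2.2),
$$\sum_{|w|=l}|z^w_I|\,b_l\le m^{-l/6}\qquad(1\le l\le\deg I). \tag{3.2}$$
Here the first bound in (2.2) is used for single steps and the second for longer intervals.

**Lemma 3.** *Let $\omega$ be good, $I$ admissible and $|x|\le\rho$. The flow $\Phi_I(x)$ of (1.1) over $I$ and its linearisation $J_I(x)$ exist, and*
$$|\Phi_I(x)-\Psi_I(x)|\le\delta,\qquad\|J_I(x)-D\Psi_I(x)\|\le\delta.$$
*For a single step, $\delta$ can be replaced by $m^{-3m}$. Moreover $\|J_I(x)\|\le2$, and $|X_{t_i}(\omega)|\le\rho/2$ for all $i$.*

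*Proof.* Write $I=[s,t]$. Let $Y$ solve the extended system from $y_0=(\rho s,x,v)$, with $|v|\le1$. Let $[s,t^*]\subset I$ be the largest interval on which $|Y-y_0|\le1/2$. For $L\in\{k,m\}$ and $h\le1/n$, put
$$e(h)=\sup|Y_{u'}-P^L_{z_{u,u'}}(Y_u)|,\qquad\beta(h)=M_Lm^2h^\alpha.$$
The supremum is over $u,u'\in[s,t^*]$ with $0\le u'-u\le h$. Splitting $[u,u']$ at its midpoint and using Lemma 2(b) gives
$$e(h)\le(2+\beta(h))\,e(h/2)+\beta(h)^{L+1}.$$
By (R3), $2^ie(2^{-i}h)\to0$. Also $\sum_i\beta(2^{-i}h)\le C$ and $\alpha(L+1)\ge6/5$. Iterating, and using $\beta(1/n)\le m^{-4}$, we obtain
$$e(1/n)\le C\beta(1/n)^{L+1}\le m^{-3L}.$$

For a grid point $u\in[s,t^*]$, telescope $P^k_{z_{t_i,u}}(Y_{t_i})$ over the grid points $t_i\in[s,u]$. Lemma 2(b) with $\theta=m^{-1/5}$ gives
$$|Y_u-P^k_{z_{s,u}}(y_0)|\le n\big(2m^{-3k}+(M_km^{-1/5})^{k+1}\big)\le\delta.$$
These estimates imply $|Y_{t^*}-y_0|=o(1)$, so $t^*=t$. Their last two components are the asserted approximations. The bound on $J_I$ follows from (3.1) and (3.2).

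Words of length one contribute at most $K|I|(1+|x|)+dK\eta$ to $\Psi_I(x)-x$. Longer words contribute at most $C\eta$, by (2.2) and (3.2). Hence $|\Phi_I(x)|\le(1+K|I|)|x|+C\eta$. Induction over the blocks gives
$$|X_{t_i}|\le e^K(K+C\ell\eta)\le Cm^{11/20}\le\rho/2.\qquad∎$$

Lemmas 1 and 3 show that (1.1) almost surely does not explode. They also give $\mathbb P(|X_1|>m^{3/5})\le\exp(-cm^{11/10})$ for every large $m$, so $\mathbb EF^2\le C$. Since $|F|\le Ke^{K\rho}$ on $\Omega_m$, the Cauchy–Schwarz inequality yields
$$|\mathbb EF-\nu(F)|\le m^{-m}. \tag{3.3}$$

## 4. Global approximation

Call a good path *stable* if $\|J_{t_i,t_j}\|\le n^2$ for all $i\le j$. In this section $\omega$ is stable. We write $x_i=X_{t_i}(\omega)$, $J_{ij}=J_{t_i,t_j}$ and $z=z(\omega)$.

### 4.1 A complex tube around the trajectory

Complexify $E$ with the norm $|u+\mathrm iv|=\sup_\vartheta|u\cos\vartheta-v\sin\vartheta|$, which dominates $|u|$ and $|v|$. Norms of linear maps are preserved, and norms of $q$-linear maps grow by at most $2^q$.

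Let $\tilde G_{w,i}$ be the Taylor polynomial of degree $m$ of $G_w(t_i,\cdot)$ at $x_i$. Let $\tilde f$ be that of $f$ at $x_n$. By (3.1) and $m^C\le n$, on the complex ball $|x-x_i|\le1/n$ we have
$$\|D^q\tilde G_{w,i}\|\le Cb_{|w|}\quad(q\le2),\qquad|\tilde G_{w,i}-G_w(t_i,\cdot)|\le m^{-3m}b_{|w|}\ \text{ at real points}. \tag{4.1}$$
Put $\mu=Ce^{K\rho}=e^{o(m)}$. On $|x-x_n|\le1/n$ we likewise have $|\tilde f|,\|D\tilde f\|\le\mu$, and $|\tilde f-f|\le\mu m^{-3m}$ at real points.

Define $\tilde\Psi_I[y]$ and $\tilde F_\pi[y]$ using these polynomials. Then $\tilde F_\pi[y]$ is a polynomial in $y$ with real coefficients.

Given an admissible $\pi$, call a complex array $y$ *close* if
$$\sum_w|y^w_I-z^w_I|\,b_{|w|}\le n^{-11}\quad\text{for every }I\in\pi.$$
For close $y$ and $I=[t_i,t_j]\in\pi$, Lemma 3, (3.2) and (4.1) give
$$\begin{gathered}\|D^q(\tilde\Psi_I[y]-\mathrm{id})\|\le\tfrac13\quad\text{for }q\le2\text{ on }|x-x_i|\le1/n,\\|\tilde\Psi_I[y](x_i)-x_j|\le n^{-10},\qquad\|D\tilde\Psi_I[y](x_i)-J_{ij}\|\le n^{-10}.\end{gathered} \tag{4.2}$$
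The same bounds hold for $\Psi_I[y]$ at real points.

Introduce the adapted norms and balls
$$|v|_i=\max_{j\ge i}|J_{ij}v|,\qquad D_i=\{x:|x-x_i|_i<(n+i)n^{-6}\}.$$
Then $|v|\le|v|_i\le n^2|v|$ and $|J_{ij}v|_j\le|v|_i$. In particular, $|x-x_i|\le2n^{-5}$ on $D_i$.

**Lemma 4.** *Let $\pi$ be admissible and $y$ close.*

(a) *For $I=[t_i,t_j]\in\pi$, every point within $n^{-9}$ of $\tilde\Psi_I[y](D_i)$ lies in $D_j$. In particular, $|\tilde F_\pi[y]|\le\mu$.*

(b) *Let $y$ be real. For $I=[t_i,t_j]\in\pi$, let $\Theta_I$ be an $E$-valued map on the real points of $D_i$ with $|\Theta_I-\Psi_I[y]|\le\epsilon\le n^{-10}$. Then the orbit of $x_0$ under these maps stays in the corresponding balls $D_j$. If $\epsilon\le2m^{-3m}$, its endpoint $x$ satisfies $|f(x)-\tilde F_\pi[y]|\le m^{-2m}$.*

*Proof.* By (4.2) and Taylor's formula, for $x\in D_i$,
$$|\tilde\Psi_I[y](x)-x_j-J_{ij}(x-x_i)|\le n^{-9},\qquad\|D\tilde\Psi_I[y](x)-J_{ij}\|\le n^{-5}.$$
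A point within $n^{-9}$ of the image therefore has $|\cdot|_j$-distance at most $(n+i)n^{-6}+2n^{-7}<(n+j)n^{-6}$ from $x_j$. This proves (a).

In (b), (4.1) gives $|\Theta_I-\tilde\Psi_I[y]|\le\epsilon+m^{-3m}\le n^{-9}$. By (a), the orbit stays in the balls. In the adapted norms, each $\tilde\Psi_I[y]$ has Lipschitz constant at most $1+n^{-3}$. The endpoints of the two orbits thus differ by at most $2n^3(\epsilon+m^{-3m})$. The bounds on $\tilde f$ finish the proof. ∎

### 4.2 Polynomial approximation on a cell

**Lemma 5.** *Let $\mathcal C$ be a $(\pi_0,\pi)$-cell containing the stable path $\omega$.*

(a) *Some element of $\mathcal V$ supported on $\mathcal C$ is within $2\mu m^{-m/7}$ of $F_\pi[z(\omega')]$ at every $\omega'\in\mathcal C$.*

(b) *If $\pi=\pi_0$ and $\Lambda(\omega)\le n$, then every path in $\mathcal C$ is stable.*

*Proof.* Let $\omega'\in\mathcal C$ and $z'=z(\omega')$. For complex $\zeta$ put
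$$y(\zeta)^w_I=z^w_I+\zeta^{|w|}(z'^w_I-z^w_I).$$
Use the definition of the cell for $|w|\le\kappa$, and (3.2) for longer words. For $|\zeta|\le m^{1/7}$,
$$\sum_w|y(\zeta)^w_I-z^w_I|\,b_{|w|}\le m^{-\kappa}\sum_{l\le\kappa}(d+1)^lb_lm^{l/7}+2\sum_{l>\kappa}m^{-l/42}\le2m^{-\kappa/42}\le n^{-11}.$$
So $y(\zeta)$ is close.

(a) By Lemma 4(a), the polynomial $\tilde F_\pi[y(\zeta)]=\sum_lg_l\zeta^l$ is bounded by $\mu$ on $|\zeta|\le m^{1/7}$. Cauchy's estimate gives $|g_l|\le\mu m^{-l/7}$. Setting $\zeta=1$,
$$\Big|\tilde F_\pi[z']-\sum_{l\le m}g_l\Big|\le\mu m^{-m/7}.$$
Give $z'^w_I$ the weight $|w|$. Then $\sum_{l\le m}g_l$ is a polynomial in $z'$ of weight at most $m$, whose coefficients do not depend on $\omega'$. By the shuffle identity it is a combination of the products in (2.3). Finally, $|F_\pi[z']-\tilde F_\pi[z']|\le m^{-2m}$ by Lemma 4(b).

(b) Apply Lemma 4(b) to the flows of $\omega'$, with $y=z'$ and $\epsilon=\delta$. It shows that $X_{t_i}(\omega')\in D_i$ at block endpoints. For a block $[t_i,t_j]$, Lemma 3 and (4.2) then give $\|J_{t_i,t_j}(\omega')-J_{ij}\|\le n^{-5}$. This operator $J_{t_i,t_j}(\omega')$ therefore has adapted norm at most $1+n^{-3}$.

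Since $\Lambda(\omega)\le n$, we now have $|v|_i\le n|v|$. A product over consecutive blocks thus has ordinary norm at most $2n$. Two incomplete blocks contribute a factor of at most $2$ each, by Lemma 3. All grid Jacobians of $\omega'$ are therefore bounded by $8n\le n^2$. ∎

### 4.3 Reduction to schemes with few steps

**Lemma 6.** *For each block partition $\pi_0$ there are integers $c_\pi$, indexed by its refinements with at most $\ell'$ intervals, such that $\sum|c_\pi|\le e^{o(m)}$ and*
$$\Big|F(\omega)-\sum_\pi c_\pi F_\pi[z(\omega)]\Big|\le2\mu m^{-m}$$
*for every stable $\omega$ with $\pi_0(\omega)=\pi_0$.*

*Proof.* Write $\tilde\Psi_{ij}=\tilde\Psi_{[t_i,t_j]}[z]$.

*Step 1: the defect of one cut.* Let $[t_i,t_j]$ be admissible with $j\ge i+2$, and put
$$\Delta=\tilde\Psi_{i+1,j}\circ\tilde\Psi_{i,i+1}-\tilde\Psi_{ij}.$$
By (4.2), $|\Delta|\le1$ on the complex ball $|x-x_i|\le1/(4n)$. At real points, each of the three maps is within $2\delta$ of the corresponding exact flow. Exact flows compose, so $|\Delta|\le8\delta$ at real points of this ball.

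Let $x_i+u+\mathrm iv\in D_i$. The function $\log|\Delta(x_i+u+\zeta v)|$ is subharmonic and nonpositive on the upper half-disc of radius $n$. It is at most $\log(8\delta)$ on the diameter, whose harmonic measure at $\zeta=\mathrm i$ exceeds $1/2$. Hence
$$|\Delta|\le(8\delta)^{1/2}\quad\text{on }D_i. \tag{4.3}$$

*Step 2: operators.* For any $i\le j$, cut $[t_i,t_j]$ at the block endpoints and compose the corresponding maps $\tilde\Psi$. Composition with this map defines an operator
$$U_{ij}:H^\infty(D_j)\to H^\infty(D_i)$$
between spaces of bounded holomorphic functions, with $U_{ii}=\mathrm{Id}$. By Lemma 4(a), $\|U_{ij}\|\le1$. Put
$$T_j=U_{01}U_{12}\cdots U_{j-1,j},\qquad T_0=\mathrm{Id},\qquad R_{ij}=U_{i,i+1}U_{i+1,j}-U_{ij}\quad(i<j).$$

Let $t_{j'}$ be the smaller of $t_j$ and the first block endpoint after $t_i$. Then $R_{ij}=R_{ij'}U_{j'j}$, and $R_{ij'}=0$ if $j'=i+1$. Otherwise, for $x\in D_i$, the ball of radius $n^{-9}$ about $\tilde\Psi_{ij'}(x)$ lies in $D_{j'}$. The Schwarz lemma and (4.3) give
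$$\|R_{ij}\|\le2n^9(8\delta)^{1/2}\le n^{-1}m^{-k/14}.$$

*Step 3: expansion.* Telescoping gives $T_j=U_{0j}+\sum_{i<j}T_iR_{ij}$. Iterating $r$ times,
$$T_n=U_{0n}+\sum_{l=1}^{r-1}\ \sum_{i_1<\dots<i_l<n}U_{0i_1}R_{i_1i_2}\cdots R_{i_ln}+\sum_{i_1<\dots<i_r<n}T_{i_1}R_{i_1i_2}\cdots R_{i_rn}.$$
The last sum has norm at most $m^{-kr/14}\le m^{-m}$.

In the other terms, expand each $R$ as a difference. This gives at most $(2n)^r=e^{o(m)}$ signed products. Each is the composition operator of a partition obtained from $\pi_0$ by adding at most $2r$ points. The partitions and signs depend only on $\pi_0$, and they define the $c_\pi$.

Apply the identity to $\tilde f$ and evaluate at $x_0$:
$$\Big|T_n\tilde f(x_0)-\sum_\pi c_\pi\tilde F_\pi[z]\Big|\le\mu m^{-m}.$$
By Lemma 4(b), each $\tilde F_\pi[z]$ is within $m^{-2m}$ of $F_\pi[z]$. By Lemma 3 and Lemma 4(b) for the full grid, $T_n\tilde f(x_0)$ is within $m^{-2m}$ of $F(\omega)$. ∎

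## 5. Proofs of the upper bounds

### Proof of Theorem A

Let $\Omega^*$ be the union of the $(\pi_0,\pi_0)$-cells that contain a path with $\Lambda\le n$. By Lemma 5(b), all its paths are stable. Every cell lies either inside $\Omega^*$ or outside it, and $\mathbf 1_{\Omega^*}\in\mathcal V$.

Lemmas 6 and 5(a) give $P\in\mathcal V$ with
$$\sup_{\Omega_m}|F\mathbf 1_{\Omega^*}-P|\le\epsilon_m:=e^{o(m)}m^{-m/7}.$$
The measure $\sum\lambda_i\delta_{\hat\omega_i}$ is a probability measure that integrates $P$ exactly. Hence
$$\Big|\nu(F\mathbf 1_{\Omega^*})-\sum_{\hat\omega_i\in\Omega^*}\lambda_iF(\hat\omega_i)\Big|\le2\epsilon_m.$$

Suppose $\hat\omega_i\in\Omega^*$. By (2.4) and Lemma 3, the single-step flows of both $\omega_i$ and $\hat\omega_i$ are within $2m^{-3m}$ of $\Psi_I[z(\hat\omega_i)]$. Lemma 4(b) gives $|F(\omega_i)-F(\hat\omega_i)|\le2m^{-2m}$.

The remaining nodes have total weight exactly $\nu(\Omega_m\setminus\Omega^*)$, which is at most $\frac32\mathbb P(\Lambda>n)$. On all good paths, $|F|\le\sup_{|x|\le\rho}|f|$. Together with (3.3), this gives
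$$|\mathbb EF-Q_NF|\le m^{-m/8}+3\sup_{|x|\le\rho}|f(x)|\;\mathbb P(\Lambda>n).$$
For large $N$ we have $m^{-m/8}\le N^{-c_d\log\log N}$, $\rho\le\log N$ and $\log n\ge(\log\log N)^{5/4}$. ∎

### Proof of Corollary B

*Part (a).* For additive noise, Gronwall's lemma gives $\Lambda\le e^{K^2}$, so the second term in Theorem A vanishes. Under the tail assumption, that term is at most
$$3K^2N^K\exp\big(-e^{(\log\log N)^{5/4}/K}\big),$$
which is eventually smaller than the first term.

*The cost bound.* For additive noise every good path is stable. By Lemma 4(b) we may replace $F(\hat\omega_i)$ by $F_\pi[z(\hat\omega_i)]$, with $\pi$ the full grid. We may also commit an error $m^{-3m}$ in each step. This needs at most $n(d+1)^{m+1}$ values $G_w$ per node.

Each $G_{jw}$ is a directional derivative of $G_w$. Nested difference quotients therefore approximate $G_w$ using fewer than $2^{|w|}$ evaluations of the fields. By Lemma 2(a), their step sizes can be fixed to give any accuracy uniformly over the class. The total cost is $O(N^3)$. Accuracy $\varepsilon$ needs only $\log N=O(\log(1/\varepsilon)/\log\log(1/\varepsilon))$.

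*Part (b).* We lift the SPDE to an equation of the form (1.1). Let $\chi$ be a cutoff of Gevrey order 2, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put $\beta_l=2K(l+1)^\sigma$. Define $\mathcal S:\mathbb R\to L(H_*,H)$ by
$$\mathcal S(t)=\chi(t/2)e^{tA}\quad(t\ge0),\qquad\mathcal S(t)=\sum_{l\ge0}\frac{t^l}{l!}\chi(\beta_lt)A^l\quad(t<0).$$
We have $\|A^l\|_{H_*\to H}\le(\beta_l/2)^l$, and the $l$th summand is supported in $|t|\le1/\beta_l$. Its $q$th derivative is thus at most $C^{q+1}q!^2\beta_l^q2^{-l}$. The derivatives of the two pieces agree at zero. Summing over $l$ gives
$$\|\mathcal S^{(q)}\|\le C_3^{q+1}q!^s,\qquad s=\sigma+2.$$

Let $E$ be the Banach space of smooth $Z:\mathbb R\to H$ with finite norm
$$\sup_{q,u}\frac{|Z^{(q)}(u)|}{(2^sC_3)^q\,q!^s}.$$
The maps $t\mapsto\mathcal S(\cdot-t)\in L(H_*,E)$ and $t\mapsto(Z\mapsto Z(t))\in L(E,H)$ have $p$th derivatives bounded by $C^{p+1}p!^s$. Consider
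$$dZ_t=\mathcal S(\cdot-t)\,\mathcal N(Z_t(t))\,dt+\sum_{j\ge1}\mathcal S(\cdot-t)g_j\,dB^j_t,\qquad Z_0=\mathcal S(\cdot)x_0,$$
with payoff $f(Z(1))$. Then $X_t=Z_t(t)$ satisfies the mild equation, for Brownian and for piecewise linear drivers.

The derivative $\partial_t^pD^q$ of the drift has at most $(p+q+2)^p$ terms. Each time derivative creates at most one factor $Z^{(i)}(t)$, so each term is bounded by
$$C^{p+q+1}(p+q)!^\sigma p!^s(1+|Z|)^{p+\mathbf 1_{\{q=0\}}}.$$
The lifted problem therefore lies in some $\mathcal G(K',\sigma')$. Its noise is additive, so part (a) applies. ∎

**Examples with multiplicative noise.** The tail condition holds, for a suitable $K$, for autonomous problems in $\mathcal G$ of the following two kinds.

* *Scalar equations with $d=1$, bounded drift and $\inf V_1>0$.* Here $\Lambda$ is bounded, because
$$J_{s,t}=\frac{V_1(X_t)}{V_1(X_s)}\exp\int_s^t\big(V_0'-V_0V_1'/V_1\big)(X_u)\,du.$$
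* *Finite-dimensional triangular systems.* Suppose $V_0^l$ depends only on $x^1,\dots,x^l$, and $V_j^l$ for $j\ge1$ only on $x^1,\dots,x^{l-1}$. Then $J_{0,t}$ is triangular, with diagonal bounded above and below. The Burkholder–Davis–Gundy inequality, applied row by row, and $J_{s,t}=J_{0,t}J_{0,s}^{-1}$ give $\|\Lambda\|_{L^q}\le Cq^C$ for $q\ge2$. Here $C$ also depends on the dimension.

## 6. Lower bounds

We use a quantitative form of the classical rank argument for cubature [St]; compare [HKNV].

**Lemma 7.** *Let $F_1,\dots,F_M$, with $M\ge2N$, be square-integrable complex functionals. Let $\gamma_1\ge\dots\ge\gamma_M$ be the eigenvalues of their Gram matrix $(\mathbb EF_i\bar F_j)$. Every $N$-path rule has error at least $\sqrt N\gamma_{2N}/M$ on some product $F_i\bar F_j$.*

*Proof.* For every realisation of the rule, the matrix $(Q(F_i\bar F_j))$ has rank at most $N$. By the Eckart–Young theorem, its squared Frobenius distance from the Gram matrix is at least $\sum_{j>N}\gamma_j^2\ge N\gamma_{2N}^2$. Take expectations and average over the $M^2$ entries. ∎

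Passing to a real or imaginary part loses at most a factor $\sqrt2$.

### Proof of Theorem C(a)

Choose $m$ with $4N\le M=2^m<8N$. For $\theta\in\{0,1\}^m$ put
$$I_\theta=\int_{0<t_1<\dots<t_m<1}\prod_j(B^1_{t_j})^{\theta_j}\,dt.$$

These functionals are linearly independent. Indeed, suppose $\sum c_\theta I_\theta=0$ almost surely. By full support and continuity in $L^1$, the relation also holds with $B^1$ replaced by any step function. Take the value $u_j$ on consecutive intervals of lengths $s_j$, for $j\le m$. We obtain a homogeneous polynomial in $s$ that vanishes on the simplex, hence identically. Its coefficient of $s_1\cdots s_m$ is $\sum c_\theta\prod u_j^{\theta_j}$, so all $c_\theta$ vanish.

Let $\Gamma$ be their Gram matrix. By Wick's formula, each entry is a sum of integrals of monomials of degree at most $m$ over the ordered simplex in $[0,1]^{2m}$. The integral of $\prod t_j^{a_j}$ is $\prod_j(j+a_1+\dots+a_j)^{-1}$, and the denominators are distinct integers at most $3m$. So $(3m)!\,\Gamma$ is a nonsingular integer matrix, and $\det\Gamma\ge(3m)!^{-M}$.

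Also $\gamma_1\le\operatorname{tr}\Gamma\le m^{Cm}$. Since $\det\Gamma\le(\gamma_1\gamma_{M/2})^{M/2}$, we get
$$\gamma_{2N}\ge\gamma_{M/2}\ge m^{-Cm}. \tag{6.1}$$

We now realise these functionals, up to scaling and a negligible error, with bounded analytic coefficients. Let $\chi$ be the convolution of $x\mapsto\max(-2,\min(2,x/m))$ with the standard Gaussian density. Then $\chi$ is entire, $|\chi|\le2$ on $\mathbb R$, and $|\chi|\le4$ on $|\operatorname{Im}x|\le1$. Also $|\chi(x)-x/m|\le e^{-m^2/2}$ on $[-m,m]$. Put $Y^0\equiv1$ and
$$dY^j=\chi(B^1)^{\theta_j}\chi(Y^{j-1})\,dt,\quad Y^j_0=0\quad(1\le j\le m),\qquad F_\theta=Y^m_1.$$
Always $|Y^j|\le4$. On $\{\sup|B^1|\le m\}$, induction on $j$ gives
$$|F_\theta-m^{-m-\sum_j\theta_j}I_\theta|\le Ce^{-m^2/2}.$$
The complementary event has probability at most $4e^{-m^2/2}$, and $\|I_\theta\|_{L^4}\le m^{Cm}$. The difference is therefore at most $e^{-cm^2}$ in $L^2$.

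The scaling reduces the singular values $\sqrt{\gamma_j}$ by a factor of at most $m^{2m}$. The perturbation changes them by at most $\sqrt Me^{-cm^2}$. So (6.1) also holds for the $F_\theta$.

The product $F_\theta F_{\theta'}$ is the payoff $Y^mY'^m$ of the additive-noise system $(B^1,Y,Y')$ in $\mathbb R^{2m+1}$, with the maximum norm. Each drift component depends on at most two coordinates. Cauchy's estimates put this problem in $\mathcal G(K,1)$ with an absolute $K$. Lemma 7 gives an error of at least $m^{-Cm}\ge N^{-C'\log\log N}$. ∎

### Proof of Theorem C(b)

We use a rare event on which the flow magnifies many small features of the noise until they become nearly orthogonal.

Let $R$ be the least integer with $e^{R^3}\ge2N$. Choose $M=2N$ distinct integer vectors $\theta=(\theta_0,\dots,\theta_{R^2})$ with $\theta_0=1$ and $0\le\theta_j\le e^R$. Put
$$\phi_\theta(x)=e^{-5R}\sum_{j=0}^{R^2}\theta_j\cos(\pi jx/R).$$
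For large $R$, $|\phi_\theta|\le1$ on $|\operatorname{Im}x|\le1$. Consider
$$dX^\theta=\tanh(X^\theta)\circ dB^1+\phi_\theta(B^1)\operatorname{sech}(X^\theta)\circ dB^2,\qquad X^\theta_0=0.$$
By the chain rule, $\sinh X^\theta$ solves a linear equation, and
$$Y_\theta:=\sinh X^\theta_1=\int_0^1e^{B^1_1-B^1_t}\phi_\theta(B^1_t)\,dB^2_t.$$
Given $B^1$, these variables are jointly centred Gaussian. Set $F_\theta=g(Y_\theta)$, where
$$g(y)=e^{-\sqrt{1-\mathrm iy}}=\int_0^\infty e^{\mathrm i\zeta y}e^{-\zeta}\,\lambda(d\zeta),\qquad\lambda(d\zeta)=\frac{e^{-1/(4\zeta)}}{\sqrt{4\pi\zeta^3}}\,d\zeta.$$
Here $\lambda$ is the one-sided $\frac12$-stable law. The function $g\circ\sinh$ is holomorphic and bounded by one on $|\operatorname{Im}x|\le1$. So the real and imaginary parts of $F_\theta\bar F_{\theta'}$ come from problems in $\mathcal G(K,1)$ with state $(B^1,X^\theta,X^{\theta'})$ and bounded data.

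Let $L^x$ be the local time of $B^1$ at time one. Consider the event
$$\mathcal A=\{9R\le B^1_1\le10R,\ \ \min B^1\ge-1,\ \ L^x\ge c/R\text{ for }0\le x\le R\}.$$
Brownian local time is continuous, and it is positive in the interior of the range [Ra]. So for small $c$, with positive probability a Brownian motion on $[0,1]$ ends in $[9,10]$, stays above $-1$, and has local time at least $c$ at all levels between its endpoints. Requiring this of each of the $R^2$ rescaled pieces of duration $R^{-2}$ shows that $\mathbb P(\mathcal A)\ge e^{-CR^2}$.

*Diagonal entries.* On $\mathcal A$, the conditional variance of $Y_\theta$ is at most $e^{20R+2}$. Since $|g|\ge e^{-2}$ on $[-1,1]$,
$$\mathbb E[\,|F_\theta|^2\mid B^1]\ge ce^{-10R}.$$

*Off-diagonal entries.* Let $\theta_j\ne\theta'_j$ and $\zeta,\zeta'>0$, and put $u=\zeta\theta-\zeta'\theta'$. Then
$$u_j-\theta'_ju_0=\zeta(\theta_j-\theta'_j),\qquad u_j-\theta_ju_0=\zeta'(\theta_j-\theta'_j).$$
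Hence $\zeta,\zeta'\le2e^R|u|$. On $\mathcal A$, the occupation formula and orthogonality of the cosines give
$$\operatorname{Var}(\zeta Y_\theta-\zeta'Y_{\theta'}\mid B^1)\ge e^{16R}\frac cR\int_0^R\phi_u^2\,dx\ge\frac c2e^{6R}|u|^2\ge2e^{3R}(\zeta^2+\zeta'^2).$$
Splitting the integral at $\zeta=e^{-R}$, we obtain
$$|\mathbb E[F_\theta\bar F_{\theta'}\mid B^1]|\le\Big(\int e^{-e^{3R}\zeta^2}\lambda(d\zeta)\Big)^2\le C\exp(-ce^R).$$

Since $M\le e^{R^3}$, Gershgorin's theorem shows that the Gram matrix of the $F_\theta\mathbf 1_{\mathcal A}$ has least eigenvalue at least $e^{-CR^2}$. The Gram matrix of the $F_\theta$ dominates it. Lemma 7 gives an error of at least $N^{-1/2}e^{-CR^2}$, and $R^2\le C(\log N)^{2/3}$. ∎

### Proof of Theorem C(c)

Choose $m$ with $2N\le2^m<4N$. For $\theta\in\{0,1\}^m$ put
$$\psi_\theta(t)=m\sum_{j=1}^m\theta_j\cos(\pi jt),\qquad F_\theta=\exp\Big(\mathrm i\int_0^1\psi_\theta\,dB^1\Big).$$
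The Gram matrix has unit diagonal and off-diagonal entries at most $e^{-m^2/4}$, so $\gamma_{2N}\ge1/2$.

Let $L=(\pi m)^{s+2}$ and $\phi=(\psi_\theta-\psi_{\theta'})/L$. Then $F_\theta\bar F_{\theta'}=e^{\mathrm iLX_1}$, where $dX=\phi\,dB^1$ and $X_0=0$. The functions $\phi$, $L^{-s}\cos(Lx)$ and $L^{-s}\sin(Lx)$ have all derivatives of order at most $s$ bounded by one. Lemma 7 gives an error of at least $cN^{-1/2}L^{-s}$. ∎
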